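\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wK}{\widetilde{K}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Liaison addition and explicit Gorenstein links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne, Migliore and Nagel proved that, in codimension two on a normal
arithmetically Gorenstein scheme, liaison addition with a gobilicci (resp.\
glicci) subscheme preserves the Gorenstein biliaison (resp.\ even Gorenstein
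liaison) class. We give an elementary proof by writing down the biliaisons
and the links. It uses neither $\cN$-type resolutions nor any criterion for
liaison equivalence, and the subschemes need not be locally Cohen-Macaulay.
We also derive their theorem on minimal ACM curves on the non-singular
quadric threefold from a sharp lower bound for the degree.
\end{abstract}

\maketitle

\section{Introduction}

Liaison addition, which goes back to Schwartau \cite{Schw} and was extended
in \cite{GM} and \cite{N} among other places, combines two subschemes
$C_1,C_2$ of codimension two into a third one, $C$. Its ideal is
$G\cdot I_{C_1}+F\cdot I_{C_2}$, where $F\in I_{C_1}$ and $G\in I_{C_2}$ form
a regular sequence. We work on a normal arithmetically Gorenstein scheme
$X\subset\PP^N$, with subschemes of pure codimension two that have no embedded
components. Such a subscheme is {\em licci}, {\em gobilicci} or {\em glicci}
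if it is equivalent on $X$ to a complete intersection in $X$ under
CI-liaison, Gorenstein biliaison or Gorenstein liaison, respectively.

Hartshorne, Migliore and Nagel connected this operation with Gorenstein
liaison. Their main result \cite[Theorem 3.2]{HMN} says the following, for
$C_1$ and $C_2$ locally Cohen-Macaulay.
\begin{itemize}
\item Adding a gobilicci subscheme $C_2$ does not change the Gorenstein
biliaison class of $C_1$.
\item Adding a glicci subscheme $C_2$ does not change the even Gorenstein
liaison class of $C_1$.
\end{itemize}
Their proof, the only one we know of, passes from subschemes to sheaves and
back. It uses both directions of two structure theorems: the description of
Gorenstein biliaison by layered ACM sheaves \cite[Theorem 3.1]{CH}, which
must first be recast in terms of $\cN$-type resolutions, and the description
of Gorenstein liaison by filtrations of double-layered type
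\cite[Section 5]{CDH}. The latter method has recently been developed much
further in \cite{So}. Explicit links are given in \cite[Section 4]{HMN} for
licci $C_2$, and this suggests a question.

\medskip
\noindent{\bf Question}: Given a Gorenstein biliaison or a Gorenstein link of
$C_2$, can one write down a corresponding one of $C$?
\medskip

One can, after at most two elementary CI-biliaisons of $C$, and the theorem
then follows by induction. A biliaison of $C_2$ on a divisor $Y$ gives a
biliaison on the divisor with ideal $F\cdot I_Y$. A Gorenstein ideal of height
two has the form $(A,G):H$, and a link of $C_2$ by it gives a link by the
Gorenstein ideal
\[
\bigl(AF,\ G(F+BH)\bigr):H,\qquad B\in I_{C_1}.
\]

Section 2 contains the definitions and the classical facts that we need.
The theorem is proved in Section 3. Section 4, which does not depend on
Section 3, treats the other principal result of \cite{HMN}, on ACM curves
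on the non-singular quadric threefold.

\section{Links and liaison addition}

Let $k$ be an infinite field, and let $X\subset\PP^N_k$ be normal and
arithmetically Gorenstein, of degree $d$ and dimension at least two. Its
homogeneous coordinate ring $S$ is a Gorenstein domain, with irrelevant ideal
$\fm$. We identify our subschemes with their ideals, the homogeneous unmixed
ideals of height two in $S$, and we write $\deg I$ for the degree of the
subscheme. It is convenient to count the unit ideal among the unmixed ideals,
as a Cohen-Macaulay ideal of degree $0$. The degrees of forms $A,B,F,G,H$ are
denoted by $a,b,f,g,h$.

Two non-zero forms $F,G$ of positive degree are {\em coprime} if no prime of
height one contains both. Since $S$ is Cohen-Macaulay, this means that they
are a regular sequence, so $F\mid Gx$ implies $F\mid x$. If $I$ is unmixed and
generated in degrees $\le n$, where $n\geq 1$, then a general form of degree
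$n$ in $I$ is coprime to any given non-zero form of positive degree. Indeed,
it only has to avoid finitely many proper subspaces.

Our only input from liaison theory in Sections 2 and 3 is the basic duality of
\cite{PS} and \cite{Sche} (see also \cite[Chapter 5]{M}).

\medskip
\noindent{\bf Duality.} {\em Let $K\subset I$ be unmixed ideals with $S/K$
Gorenstein, and put $I'=K:I$. Then $I'$ is unmixed, $K:I'=I$, and
$\deg I+\deg I'=\deg K$. If $S/I$ is Cohen-Macaulay then so is $S/I'$, and
$I'/K$ is a twist of the canonical module of $S/I$.}
\medskip

In this situation $I$ and $I'$ are {\em G-linked} by $K$, and {\em CI-linked}
if $K$ is generated by two forms.

Two unmixed ideals $I,I'$ differ by an {\em elementary G-biliaison} if both
contain the ideal $I_Y$ of an ACM divisor $Y\subset X$ and
$I'/I_Y\cong (I/I_Y)(-n)$ for some $n$. This is the usual definition by linear
equivalence on $Y$ (see \cite{CH}, \cite{GDB}), because $I/I_Y$ is the module
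of twisted global sections of the corresponding ideal sheaf on $Y$. Note that
$Y$ is generically Gorenstein since $X$ is normal. If $I_Y$ is principal, one
speaks of an {\em elementary CI-biliaison}.

It is well known that an elementary CI-biliaison is a composite of two
CI-links. To recall why, let $I_Y=(\Delta)$, choose $U\in\fm I$ coprime to
$\Delta$, and let $U'\in I'$ correspond to $U$ under the isomorphism. In
$S/(\Delta)$, both are non-zero-divisors and $UI'=U'I$. Hence
$(\Delta,U):I=(\Delta,U'):I'$.

\begin{definition}
Let $I,J$ be unmixed, and let $F\in I$ and $G\in J$ be coprime forms. The
ideal $GI+FJ$ is the {\em (liaison) addition} of $I$ and $J$ by $(F,G)$. We
call $f-g$ its {\em gap}. For $J=S$ it is the {\em basic double link}
$GI+(F)$ of $I$.
\end{definition}

The next lemma is standard (cf.\ \cite{GM}, \cite{N}), but we include the
proof.

\begin{lemma}\label{lem-add}
Let $\fa=GI+FJ$ be an addition.
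\begin{itemize}
\item[(a)] The maps $1\mapsto(F,-G)$ and $(x,y)\mapsto Gx+Fy$ give an exact
sequence
\begin{equation}\label{eq-seq}
0\to S(-f-g)\to I(-g)\oplus J(-f)\to\fa\to0.
\end{equation}
\item[(b)] The ideal $\fa$ is unmixed of degree $\deg I+\deg J+dfg$. It is
Cohen-Macaulay if $I$ and $J$ are.
\item[(c)] If $J=S$, then $\fa$ and $I$ differ by an elementary CI-biliaison.
\end{itemize}
\end{lemma}

\begin{proof}
The relations $Gx+Fy=0$ in $S$ are the multiples of $(F,-G)$, and this element
lies in $I\oplus J$. This gives (a), and also the exact sequence
\[
0\to (S/I)(-g)\oplus(S/J)(-f)\to S/\fa\to S/(F,G)\to0,
\]
which implies (b). For (c), multiplication by $G$ is an isomorphism from
$(I/(F))(-g)$ to $\fa/(F)$.
\end{proof}

The following sharpens a case of \cite[Corollary 2.3]{HMN}, which is deduced
there from Rao's theorem. We use instead Hartshorne's comparison of two
sections of a rank two sheaf \cite[Proposition 2.5]{RTLRP}.

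\begin{corollary}\label{cor-gap}
Two additions of $I$ and $J$ with the same gap are equal or differ by an
elementary CI-biliaison.
\end{corollary}

\begin{proof}
Let $\fa$ and $\fa'$ be the additions by $(F,G)$ and $(F',G')$, let $\delta$
be their gap, and put $\Delta=GF'-FG'$. If $\Delta=0$, then $F$ and $F'$
divide each other, so the two pairs differ by a scalar and $\fa=\fa'$. Suppose
$\Delta\neq0$. The elements $v=(F,-G)$ and $v'=(F',-G')$ of
$M=I(\delta)\oplus J$ are homogeneous. Up to twist, \eqref{eq-seq} identifies
$M/Sv$ with $\fa$, sending $v'$ to $\Delta$, and $M/Sv'$ with $\fa'$, sending
$v$ to $-\Delta$. So $\fa/(\Delta)$ and $\fa'/(\Delta)$ are both twists of
$M/(Sv+Sv')$.
\end{proof}

\section{Gobilicci and glicci subschemes}

Here is \cite[Theorem 3.2]{HMN}, with the locally Cohen-Macaulay hypothesis
removed.

\begin{theorem}\label{thm-main}
Let $C_1,C_2$ be subschemes of pure codimension two, without embedded
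components, of the normal arithmetically Gorenstein scheme $X$. Let $C$ be any
liaison addition of $C_1$ and $C_2$.
\begin{itemize}
\item[(a)] For $C_2$ gobilicci, $C$ lies in the Gorenstein biliaison class of
$C_1$ on $X$.
\item[(b)] For $C_2$ glicci, $C$ lies in the even Gorenstein liaison class of
$C_1$ on $X$.
\end{itemize}
\end{theorem}

Part (a) needs no further preparation. For (b) we extend
\cite[Proposition 4.1]{HMN} from complete intersections to Gorenstein ideals.
As in that proposition, the link is verified by an inclusion and a degree
count. The new point is the linking ideal. We find it through the classical
correspondence between Gorenstein ideals and almost complete intersections
(see \cite{GN} for another construction of Gorenstein ideals by two links).

Let $K$ be a Gorenstein ideal of height two, and let $A,G\in K$ be coprime
forms that do not generate $K$. The canonical module of $S/K$ is cyclic, so by
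duality there is a non-zero form $H$ of positive degree with
\begin{equation}\label{eq-H}
(A,G):K=(A,G,H),\qquad (A,G):H=K,
\end{equation}
and $(A,G,H)$ is Cohen-Macaulay of height two.

\begin{proposition}\label{prop-link}
Let $J$ and $J'$ be G-linked by $K$, and let $A,G,H$ be as in \eqref{eq-H}.
Let $I$ and $I'$ be CI-linked by $(F,B)$, where $f=b+h$, and put $F'=F+BH$.
Assume that $F$ is coprime to $GH$ and that $F'$ is coprime to $A$. Then
\[
\wK=(AF,GF'):H
\]
is a Gorenstein ideal of height two, and it links the two additions
\[
\fa=GI+FJ\qquad\text{and}\qquad\fa'=AI'+F'J'.
\]
\end{proposition}

\begin{proof}
Since $F$ is coprime to $BH$, it is coprime to $F'$. Hence $\fc=(AF,GF')$ is a
complete intersection.

\smallskip
{\em Step 1: $\wK\subset\fa$.} Suppose that $Hx=AFu+GF'v$. Then
\[
H(x-BGv)=F(Au+Gv).
\]
As $F$ and $H$ are coprime, $Au+Gv=Hy$ for some $y$, and $y\in K\subset J$ by
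\eqref{eq-H}. Cancelling $H$ gives $x=GBv+Fy\in GI+FJ$.

\smallskip
{\em Step 2: $\wK$ is Gorenstein.} Since $F'\equiv F$ modulo $H$, the ideal
\[
\fb=\fc+(H)=F\cdot(A,G,H)+(H)
\]
is a basic double link of $(A,G,H)$. By Lemma \ref{lem-add}(b) it is
Cohen-Macaulay of height two, and $\deg\fb=(dag-\deg K)+dfh$. By duality,
$\wK=\fc:\fb$ is Cohen-Macaulay, and the canonical module of $S/\wK$ is a
twist of the cyclic module $\fb/\fc$.

\smallskip
{\em Step 3: $\fa\fa'\subset\wK$.} We have $H\cdot II'\subset
H\cdot(F,B)\subset(F,F')$ and $H\cdot JJ'\subset HK\subset(A,G)$. Therefore
\[
H\fa\fa'\subset AG\cdot(F,F')+(GF')+(AF)+FF'\cdot(A,G)=\fc.
\]

{\em Step 4: Degrees.} Using $f-h=b$, $\deg K=\deg J+\deg J'$ and
$dfb=\deg I+\deg I'$, we find
\begin{align*}
\deg\wK&=d(a+f)(g+f)-\deg\fb\\
&=\deg K+dfb+dfg+dfa\\
&=\deg\fa+\deg\fa'.
\end{align*}
By Steps 1 and 2 and duality, $\wK:\fa$ is therefore unmixed of the same
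degree as $\fa'$. By Step 3 it contains the unmixed ideal $\fa'$, so the two
are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Suppose that $J'/I_Y\cong(J/I_Y)(-n)$ for an ACM divisor $Y$. We claim that
every addition of $I$ and $J$ is in the G-biliaison class of some addition of
$I$ and $J'$.

Let $\delta$ be the gap of the given addition. For $g\gg0$, choose non-zero
forms $G,G'\in I_Y$ of degrees $g$ and $g+n$, and then $F\in I$ of degree
$g+\delta$ coprime to $GG'$. By Corollary \ref{cor-gap} we may assume that the
given addition is $GI+FJ$. The ideal $FI_Y$ is isomorphic to a twist of the
maximal Cohen-Macaulay module $I_Y$, so it defines an ACM divisor. Since
$G\in I_Y$, its preimage in the middle term of \eqref{eq-seq} is
$(F)\oplus I_Y$. The same holds with $G'$ and $J'$ in place of $G$ and $J$.
Thus
\begin{align*}
(GI+FJ)/FI_Y&\cong (I/(F))(-g)\oplus(J/I_Y)(-f),\\
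(G'I+FJ')/FI_Y&\cong (I/(F))(-g-n)\oplus(J'/I_Y)(-f).
\end{align*}
The second module is the first one twisted by $-n$, which proves the claim.

A complete intersection $(U,V)$ differs from $S$ by an elementary biliaison on
the divisor $U=0$. So if $C_2$ is gobilicci, a chain of elementary
G-biliaisons leads from $I_{C_2}$ to $S$. Applying the claim along this chain,
with $I=I_{C_1}$, takes $C$ to a basic double link of $C_1$. Lemma
\ref{lem-add}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Suppose that $J$ and $J'$ are G-linked by $K$. We claim that every addition
$\fa$ of $I$ and $J$ is joined by an odd number of G-links to an addition of
$I'$ and $J'$, for some $I'$ that is CI-linked to $I$. Elementary
CI-biliaisons may be used freely here, as each consists of two links.

Let $\delta$ be the gap of $\fa$. We choose in turn:
\begin{enumerate}
\item non-zero forms $A\in K$ and $B_0\in I$;
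\item $G\in K$ coprime to $A$, of degree $g\gg0$, and then $H$ as in
\eqref{eq-H};
\item $F\in I$ of degree $g+\delta$, coprime to $AB_0GH$;
\item $B=A^nB_0$, with $n\ge1$ so large that $b+h>f$;
\item a form $Q$ of degree $b+h-f$, coprime to $AB_0GH$.
\end{enumerate}
By Corollary \ref{cor-gap} we may assume that $\fa=GI+FJ$. By Lemma
\ref{lem-add}(c) we may then replace $\fa$ by its basic double link
\[
Q\fa+(GB)=G\cdot\bigl(QI+(B)\bigr)+QF\cdot J .
\]
This is the addition of $QI+(B)$ and $J$ by $(QF,G)$. Proposition
\ref{prop-link} applies to it, with $QI+(B)$ and $QF$ in place of $I$ and $F$.
Indeed, $QF$ has degree $b+h$ and is coprime to $BGH$, while $QF+BH$ is
congruent to $QF$ modulo $A$ and hence coprime to $A$. So one G-link leads to
an addition of $I'$ and $J'$, where
\[
I'=(QF,B):\bigl(QI+(B)\bigr)=\bigl((QF,B):Q\bigr):I=(F,B):I.
\]
This proves the claim.

A complete intersection $(U,V)$ is linked to $S$ by $(U,V)$, and to itself by
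$(U,V^2)$. So if $C_2$ is glicci, a chain of G-links of even length leads from
$I_{C_2}$ to $S$. Applying the claim along this chain takes $C$, in an even
number of G-links, to a basic double link of a subscheme that is evenly
CI-linked to $C_1$. Again Lemma \ref{lem-add}(c) finishes the proof.
\end{proof}

The unit ideal occurs only in the chain starting at $C_2$, never in the
resulting chain from $C$ to a non-empty $C_1$. Indeed, additions are proper
ideals, and if $I\neq S$ then $I'\neq S$ above, because $B\in\fm I$.

\section{Curves on the non-singular quadric threefold}

Now let $X\subset\PP^4$ be a non-singular quadric, so that $d=2$, and fix a
line $L\subset X$. We take $k$ algebraically closed, which matters only for
the existence of $L$ and for the classification quoted below. A curve is
{\em minimal} if it has the least degree in its CI-biliaison class. The
following is \cite[Theorem 5.1]{HMN}.

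\begin{theorem}\label{thm-quad}
Each CI-biliaison class of non-licci ACM curves on $X$ has a minimal curve
that is either $L$, or a liaison addition of $L$ and a curve of smaller degree
that is minimal in another such class. Consequently, additions with $L$ and
CI-biliaisons produce all non-licci ACM curves from $L$.
\end{theorem}

We start from the same description of the classes as \cite{HMN}. Let $E$ be
the spinor module, which fits into exact sequences
\[
0\to S\to E\to I_L(1)\to0,\qquad 0\to E(-1)\to S^4\to E\to0.
\]
Every graded maximal Cohen-Macaulay $S$-module is a direct sum of twists of
$S$ and $E$ (\cite{BEH}, \cite{K}). Together with Rao's theorem
\cite[Proposition 2.7 and Theorem 2.16]{CDH} this gives the following. Each
ACM curve $C\subset X$ has a resolution
\[
0\to P_1\to P_0\oplus\bigoplus_{i=1}^rE(-\beta_i)\to I_C\to0,
\qquad\beta_1\le\dots\le\beta_r,
\]
with $P_0,P_1$ free. The curve is licci if and only if $r=0$, and two curves
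are in the same CI-biliaison class if and only if their lists $(\beta_i)$
agree up to adding a constant.

We call $(\beta_1,\dots,\beta_r)$ the {\em type} of $C$. It can be read off
from
\begin{equation}\label{eq-tor}
\Tor_2^S(I_C,k)\cong\bigoplus_{i=1}^r k(-\beta_i-2)^4.
\end{equation}
The line has type $(1)$. By \eqref{eq-seq} and \eqref{eq-tor}, the type of
$GI+FJ$ consists of the type of $I$ raised by $g$ and the type of $J$ raised
by $f$.

\begin{lemma}\label{lem-bound}
Let $C$ be an ACM curve of type $(\beta_1,\dots,\beta_r)$ with $r\ge1$, and
let $s$ be the least degree of a non-zero form in $I_C$. Then
$r\le s\le\beta_1$ and
\[
\deg C\ge r^2+2\sum_{i=1}^r(\beta_i-\beta_1).
\]
\end{lemma}

\begin{proof}
Let $0\ne F\in I_C$ have degree $s$. Since $C$ is ACM, $M=I_C/(F)$ is a
maximal Cohen-Macaulay module over $S/(F)$. Three general linear forms are
therefore a regular sequence on $S$ and on $M$. Let $\bar S$ and $\bar M$ be
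the quotients, and let $m_1,\dots,m_n$ be the degrees of a homogeneous
$k$-basis of $\bar M$. They are all at least $s$. The Hilbert series of
$S/I_C$ is $p(t)/(1-t)^3$, where
\[
p(t)=(1+t)(1+t+\dots+t^{s-1})-\sum_j t^{m_j}.
\]
As $C$ is a curve, $p(1)=0$ and $\deg C=-p'(1)$. Thus
\begin{equation}\label{eq-deg}
n=2s,\qquad\deg C=\sum_jm_j-s^2=s^2+\sum_j(m_j-s).
\end{equation}

Next, $\Tor_2^S(I_C,k)\cong\Tor_2^S(M,k)\cong\Tor_2^{\bar S}(\bar M,k)$. The
ring $\bar S$ is a polynomial ring in two variables modulo a quadric, so
$\Tor_2^{\bar S}(k,k)\cong k(-2)^2$. Since $\bar M$ has a filtration with
quotients $k(-m_j)$, we get from \eqref{eq-tor}, for every integer $e$,
\[
4\cdot\#\{i:\beta_i=e\}=\dim_k\Tor_2^{\bar S}(\bar M,k)_{e+2}
\le2\cdot\#\{j:m_j=e\}.
\]
So $\beta_1,\beta_1,\dots,\beta_r,\beta_r$ is a sublist of
$m_1,\dots,m_{2s}$. This gives $r\le s\le\beta_1$, and the bound on the degree
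follows from \eqref{eq-deg}.
\end{proof}

It remains to see that the curves constructed in \cite[Lemma 5.2]{HMN} attain
this bound.

\begin{proof}[Proof of Theorem \ref{thm-quad}]
Normalize the list of the given class so that $\beta_1=r$. By induction on $r$
we construct an ACM curve $C$ of exactly this type, with
$\deg C=r^2+2\sum(\beta_i-r)$. By Lemma \ref{lem-bound}, such a curve is
minimal.

For $r=1$ take $C=L$. For $r\ge2$ put $g=\beta_2-r+1\ge1$, and let $C'$ be the
curve already constructed for the list $(\beta_2-g,\dots,\beta_r-g)$, whose
first entry is $r-1$. By Lemma \ref{lem-bound}, $I_{C'}$ contains a form
$F\neq0$ of degree $r-1$. Choose $G\in I_L$ of degree $g$ coprime to $F$, and
define $C$ by $I_C=GI_{C'}+FI_L$. By Lemma \ref{lem-add}(b), $C$ is ACM of
degree
\[
(r-1)^2+2\sum_{i=2}^r(\beta_i-\beta_2)+1+2(r-1)g
=r^2+2\sum_{i=1}^r(\beta_i-r),
\]
and its type is $(r,\beta_2,\dots,\beta_r)$. The curve $C'$ is minimal, has
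smaller degree, and lies in a different non-licci class, since its type has
length $r-1\geq1$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm-main} rests on two explicit formulas: the splitting of
$(GI+FJ)/FI_Y$ as a direct sum, and the linking ideal of Proposition
\ref{prop-link}. They take the place of the criteria of \cite{CH} and
\cite{CDH}, and they convert any chain from $C_2$ to a complete intersection,
step by step, into a chain from $C$ to $C_1$. On the quadric threefold we
still rely, as \cite{HMN} does, on the known list of CI-biliaison classes of
ACM curves. Minimality then follows from Lemma \ref{lem-bound}, without
$\mathcal E$-type resolutions or the Lazarsfeld-Rao property, and the least
degree in the class of $(\beta_1,\dots,\beta_r)$ is
$r^2+2\sum(\beta_i-\beta_1)$.

\end{document}
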